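\documentclass{amsart}
\usepackage{amssymb, amsmath, geometry}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An elementary proof that $(1,cb)$-summing maps into $A^*$ are cb]
{An elementary proof that $(1,cb)$-summing maps into the dual of a
C$^*$-algebra are completely bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Junge, Kubicki, Palazuelos and Villanueva proved that
$\|T\|_{cb}\leq K\pi_{1,cb}(T)$ for every linear map $T$ from an operator space
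into the dual of a C$^*$-algebra. We prove this directly from the definitions,
with $K=2\sqrt2$, by writing each product of two Schmidt coefficients as their
maximum times their minimum. The argument needs no factorization theorem and no
form of Grothendieck's theorem. It also gives their stronger estimate for
factorization through $R\cap C$ and their comparison between entanglement and
one-way classical communication in quantum XOR games.
\end{abstract}

\section{Introduction and main results}

Operator spaces and quantum information have long been exchanging tools. Values
of nonlocal games can often be expressed as tensor norms, so that inequalities
between norms limit what entangled players can do \cite{PaVi16}. In return, the
study of entangled states has led to elementary proofs of theorems on operator
spaces \cite{ReVi14}. This note is of the second kind. We use the Schmidt
decomposition to simplify the proof of a theorem of Junge, Kubicki, Palazuelos
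and Villanueva \cite{JKPV}.

Two norms are involved. If $X\subseteq B(H)$ and $Y$ are operator spaces, the
completely bounded norm of a linear map $T:X\rightarrow Y$ is
$$\|T\|_{cb}=\sup_d\|id\otimes T:M_d(X)\rightarrow M_d(Y)\|.$$
Its $(1,cb)$-summing norm, which is due to Junge \cite{JungeHab}, is
$$\pi_{1,cb}(T)=\|id\otimes T:\ell_1\otimes_{min}X\rightarrow \ell_1(Y)\|.$$
The second norm ignores the matrix norms of $Y$, and in general it does not
control the first. The main theorem of \cite{JKPV} says that it does when $Y$ is
the dual of a C$^*$-algebra.

\begin{theorem}\label{TMain}
Let $X$ be an operator space and $A$ a C$^*$-algebra. Every linear map
$T:X\rightarrow A^*$ satisfies
$$\|T\|_{cb}\leq 2\sqrt2\,\pi_{1,cb}(T).$$
\end{theorem}

The proof in \cite{JKPV}, whose arXiv version gives the constant $8\sqrt2$,
starts from Pisier's factorization theorem \cite{Pisier98}. This reduces the
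problem to an ultraproduct of multiplication maps $x\mapsto axb$. These maps are
factored through $R\cap C$ by means of weights, the duality theory of
gamma-norms and two extension theorems, and the noncommutative little
Grothendieck theorem \cite{Pisier78, Haagerup85} is applied several times.
Junge and Palazuelos \cite[Remark 4.1]{JuPa23} work with a sharper factorization
through $R\cap C$, of constant $\sqrt2$, followed by a factor $2$ of the kind
supplied by the little Grothendieck theorem. We therefore claim no novelty for
the value $2\sqrt2$.

Our contribution is a proof in which $T$ is never factored. The norm
$\|T\|_{cb}$ is the supremum of sums
$|\sum_{i,j}\lambda_i\mu_j\langle Tx_{ij},y_{ij}\rangle|$, where $[x_{ij}]$ and
$[y_{ij}]$ are contractions and $\lambda$, $\mu$ are nonnegative unit vectors.
We write
$$\lambda_i\mu_j=\max\{\lambda_i,\mu_j\}\,\min\{\lambda_i,\mu_j\}$$
and attach the maximum to $x_{ij}$ and the minimum to $y_{ij}$. The $y$'s then
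form both a contractive row and a contractive column, which is what the
noncommutative Khintchine inequality requires. The $x$'s split into a
contractive row plus a contractive column, and $\pi_{1,cb}(T)$ controls each of
these.

The ingredients combined by this splitting are known. The expression for
$\|T\|_{cb}$ is standard; see \cite[Appendix A.1]{ReVi14}. The estimate on rows
and columns appears in \cite{Junge94}. The Khintchine inequality is due to
Lust-Piquard and Pisier \cite{LPP}. We prove it in full by the fourth moment
method of Haagerup and Musat \cite{HaMu07}, with a rational function in place of
their truncation. Li and Shi \cite{LiShi} recently used a Khintchine inequality
in a similar way, without Schmidt weights, to compare global and product
observables.

It is also shown in \cite{JKPV} that the factorization norm
$\Gamma_{R\cap C}(T)$, which dominates $\|T\|_{cb}$, is bounded by a multiple of
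$\pi_{1,cb}(T)$. We recover this in Proposition \ref{Prop Gamma}. We recover the
application to quantum XOR games \cite{ReVi15} as well. Write $\beta^*(G)$ for
the bias of a game $G$ with entangled players, and $\beta_{owc}(G)$ for its bias
with one-way classical communication.

\begin{corollary}\label{Cormain}
Every quantum XOR game $G$ satisfies $\beta^*(G)\leq 4\sqrt2\,\beta_{owc}(G)$.
\end{corollary}

Section \ref{Sec:Preliminaries} fixes the notation and proves the two lemmas we
need. Section \ref{Sec:Main} proves Theorem \ref{TMain} and then its
strengthening. Section \ref{Sec:QXOR} deals with Corollary \ref{Cormain}.

\section{Preliminaries and some basic results}\label{Sec:Preliminaries}

Only the basic definitions of operator space theory \cite{Pisierbook} are
assumed. For a finite family $x=(x_k)$ of operators we put
$$\|x\|_r=\Big\|\sum_k x_kx_k^*\Big\|^{1/2},\qquad
\|x\|_c=\Big\|\sum_k x_k^*x_k\Big\|^{1/2}.$$
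All probability spaces are finite. The letters $z_k$ and $z_{ij}$ denote
independent random variables, uniformly distributed over the fourth roots of
unity. In particular they are orthonormal.

\subsection{Completely bounded maps into $A^*$}

Let $T:X\rightarrow A^*$ be linear. Since $M_d(A^*)=CB(A,M_d)$, the norm
$\|T\|_{cb}$ is the supremum of the operator norms of the matrices
\begin{equation}\label{Eq M}
M(x,y)=\sum_{i,j,k,l}\langle Tx_{ij},y_{kl}\rangle\, e_{ij}\otimes e_{kl},
\end{equation}
over all $d$ and all contractions $x=[x_{ij}]\in M_d(X)$ and
$y=[y_{kl}]\in M_d(A)$. By the Schmidt decomposition, any two unit vectors of
$\C^d\otimes\C^d$ have the form $(u\otimes v)\sum_i\lambda_ie_i\otimes e_i$ and
$(u'\otimes v')\sum_j\mu_je_j\otimes e_j$, with $u,v,u',v'$ unitary and
$\lambda,\mu$ unit vectors with nonnegative entries. The unitaries can be
absorbed into $x$ and $y$, because
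$(u\otimes v)^*M(x,y)(u'\otimes v')=M(u^*xu',v^*yv')$. Hence
\begin{equation}\label{Eq Schmidt}
\|T\|_{cb}=\sup\Big|\sum_{i,j}\lambda_i\mu_j\langle Tx_{ij},y_{ij}\rangle\Big|,
\end{equation}
where the supremum is over all such $d,x,y,\lambda,\mu$.

\subsection{$(1,cb)$-summing maps}

The norm of $\sum_{k=1}^ne_k\otimes x_k$ in $\ell_1\otimes_{min}X$ is the
completely bounded norm of the map $\ell_\infty^n\rightarrow X$,
$e_k\mapsto x_k$.

\begin{lemma}\label{Lemma summing}
Let $T$ be a $(1,cb)$-summing map on $X\subseteq B(H)$. Every finite family
$x=(x_k)$ in $X$ satisfies
\begin{equation}\label{Eq summing}
\Big(\sum_k\|Tx_k\|^2\Big)^{1/2}\leq\pi_{1,cb}(T)\min\{\|x\|_r,\|x\|_c\}.
\end{equation}
In particular, $\E\|T\xi\|\leq\pi_{1,cb}(T)$ for every $X$-valued random
variable $\xi$ such that $\E\,\xi\xi^*\leq1$ or $\E\,\xi^*\xi\leq1$.
\end{lemma}

\begin{proof}
Let $t\in\ell_2^n$ be a unit vector with nonnegative entries. For
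$a\in\ell_\infty^n$,
$$\sum_k a_kt_kx_k=
\begin{pmatrix}x_1&\cdots&x_n\end{pmatrix}\diag(a)
\begin{pmatrix}t_1\\ \vdots\\ t_n\end{pmatrix}
=\begin{pmatrix}t_1&\cdots&t_n\end{pmatrix}\diag(a)
\begin{pmatrix}x_1\\ \vdots\\ x_n\end{pmatrix}.$$
So the map $e_k\mapsto t_kx_k$ has completely bounded norm at most
$\min\{\|x\|_r,\|x\|_c\}$, and therefore
$\sum_kt_k\|Tx_k\|\leq\pi_{1,cb}(T)\min\{\|x\|_r,\|x\|_c\}$. The supremum over
$t$ gives \eqref{Eq summing}. For the last assertion, apply \eqref{Eq summing}
to $x_\omega=p_\omega^{1/2}\xi(\omega)$, where $p_\omega$ is the probability of
$\omega$, and use $\E\|T\xi\|\leq(\E\|T\xi\|^2)^{1/2}$.
\end{proof}

\subsection{The noncommutative Khintchine inequality}

\begin{lemma}[\cite{LPP, HaMu07}]\label{Lemma Khintchine}
Let $A$ be a C$^*$-algebra, $\varphi_1,\dots,\varphi_n\in A^*$ and
$y_1,\dots,y_n\in A$. If $\|y\|_r\leq1$ and $\|y\|_c\leq 1$, then
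$$\Big|\sum_k\varphi_k(y_k)\Big|\leq\sqrt2\;\E\Big\|\sum_kz_k\varphi_k\Big\|.$$
\end{lemma}

\begin{proof}
Fix the $\varphi_k$, put $\Phi=\sum_kz_k\varphi_k$, and let $N<\infty$ be the
supremum of the left-hand side over all admissible $y$. Take one such $y$ and
set $U=\sum_k\bar z_ky_k$. We compute in the unitization of $A$. The expectation
of $z_k\bar z_lz_p\bar z_q$ is $1$ if $(k,p)=(l,q)$ or $(k,p)=(q,l)$, and it is
$0$ otherwise. Thus
$$\E(U^*U)^2=\Big(\sum_ky_k^*y_k\Big)^2+
\sum_ky_k^*\Big(\sum_{l\neq k}y_ly_l^*\Big)y_k\leq2,$$
and in the same way $\E(UU^*)^2\leq2$.

Decompose $U=V+W$ in $A$, where
$$V=2U(2+U^*U)^{-1},\qquad W=\tfrac12VU^*U=\tfrac12UU^*V.$$
Since $4s/(2+s)^2\leq1/2$ for $s\geq0$, we have $\|V\|^2\leq1/2$. The two
expressions for $W$ then give $W^*W\leq\frac18(U^*U)^2$ and
$WW^*\leq\frac18(UU^*)^2$. Put $w_k=\E(z_kW)$. Bessel's inequality, obtained by
expanding $\E\,D^*D\geq0$ and $\E\,DD^*\geq0$ for $D=W-\sum_k\bar z_kw_k$,
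yields
$$\sum_kw_k^*w_k\leq\E\,W^*W\leq\tfrac14,\qquad
\sum_kw_kw_k^*\leq\E\,WW^*\leq\tfrac14.$$
So the family $(2w_k)$ is admissible, and
$$\Big|\sum_k\varphi_k(y_k)\Big|=|\E\,\Phi(U)|
=\Big|\E\,\Phi(V)+\sum_k\varphi_k(w_k)\Big|
\leq\frac{\E\|\Phi\|}{\sqrt2}+\frac N2.$$
Taking the supremum over $y$, we get $N\leq\sqrt2\,\E\|\Phi\|$.
\end{proof}

\section{Main result}\label{Sec:Main}

We can now prove that $\|T\|_{cb}\leq2\sqrt2\,\pi_{1,cb}(T)$ for every
$T:X\rightarrow A^*$.

\begin{proof}[Proof of Theorem \ref{TMain}]
Let $x,y,\lambda,\mu$ be as in \eqref{Eq Schmidt}, and put
$a_{ij}=\max\{\lambda_i,\mu_j\}$ and $b_{ij}=\min\{\lambda_i,\mu_j\}$. Every row
and every column of a contraction is a contraction, so
$$\sum_{i,j}b_{ij}^2\,y_{ij}y_{ij}^*
\leq\sum_i\lambda_i^2\sum_jy_{ij}y_{ij}^*\leq1,\qquad
\sum_{i,j}b_{ij}^2\,y_{ij}^*y_{ij}
\leq\sum_j\mu_j^2\sum_iy_{ij}^*y_{ij}\leq1.$$
Since $\lambda_i\mu_j=a_{ij}b_{ij}$, Lemma \ref{Lemma Khintchine} applied to the
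functionals $a_{ij}Tx_{ij}$ and the elements $b_{ij}y_{ij}$ gives
\begin{equation}\label{Eq key}
\Big|\sum_{i,j}\lambda_i\mu_j\langle Tx_{ij},y_{ij}\rangle\Big|
\leq\sqrt2\;\E\|T\xi\|,\qquad\text{where }\ \xi=\sum_{i,j}z_{ij}a_{ij}x_{ij}.
\end{equation}
Split $\xi=\xi_1+\xi_2$ according to where the maximum is attained:
$$\xi_1=\sum_{(i,j):\,\lambda_i\geq\mu_j}z_{ij}\lambda_ix_{ij},\qquad
\xi_2=\sum_{(i,j):\,\lambda_i<\mu_j}z_{ij}\mu_jx_{ij}.$$
By orthonormality of the $z_{ij}$,
\begin{equation}\label{Eq halves}
\E\,\xi_1\xi_1^*\leq\sum_i\lambda_i^2\sum_jx_{ij}x_{ij}^*\leq1,\qquad
\E\,\xi_2^*\xi_2\leq\sum_j\mu_j^2\sum_ix_{ij}^*x_{ij}\leq1.
\end{equation}
Lemma \ref{Lemma summing} shows that
$\E\|T\xi\|\leq\E\|T\xi_1\|+\E\|T\xi_2\|\leq2\pi_{1,cb}(T)$. The theorem now
follows from \eqref{Eq key} and \eqref{Eq Schmidt}.
\end{proof}

The rest of the paper consists of complements. They use the fact that
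\eqref{Eq key} holds for every linear map from an operator space into $A^*$.

For a Hilbert space $\cH$, the operator space $R_\cH\cap C_\cH$ has the matrix
norms
\begin{equation}\label{Eq RcapC}
\|[h_{ij}]\|^2=\sup_{\|t\|_2=1}\max\Big\{\sum_j\Big\|\sum_it_ih_{ij}\Big\|^2,\
\sum_i\Big\|\sum_jt_jh_{ij}\Big\|^2\Big\}.
\end{equation}
Let $\Gamma_{R\cap C}(T)$ be the infimum of $\|u\|_{cb}\|v\|_{cb}$ over all
$\cH$ and all factorizations $T=v\circ u$ through $R_\cH\cap C_\cH$. The
stronger form of the theorem in \cite{JKPV} follows from our estimates and the
usual separation argument of Pietsch.

\begin{prop}\label{Prop Gamma}
Every linear map $T:X\rightarrow A^*$ satisfies
$\Gamma_{R\cap C}(T)\leq2\sqrt2\,\pi_{1,cb}(T)$.
\end{prop}

\begin{proof}
We first check that every bounded map $v:\cH\rightarrow A^*$ satisfies
\begin{equation}\label{Eq little}
\|v:R_\cH\cap C_\cH\rightarrow A^*\|_{cb}\leq2\|v\|.
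\end{equation}
If $[h_{ij}]$ is a contraction, then \eqref{Eq RcapC} gives
$\sum_j\|h_{ij}\|^2\leq1$ for each $i$ and $\sum_i\|h_{ij}\|^2\leq1$ for each
$j$. Hence
$$\E\Big\|\sum_{i,j}z_{ij}a_{ij}h_{ij}\Big\|^2=\sum_{i,j}a_{ij}^2\|h_{ij}\|^2
\leq\sum_{i,j}(\lambda_i^2+\mu_j^2)\|h_{ij}\|^2\leq2,$$
and \eqref{Eq little} follows from \eqref{Eq key} and \eqref{Eq Schmidt} applied
to $v$.

Now let $X\subseteq B(H)$ and assume, as we may, that $\pi_{1,cb}(T)=1$. The
operators $\sum_kx_kx_k^*$ with $x_k\in X$ and $\sum_k\|Tx_k\|^2=1$ form a
convex set $\mathcal S$. By \eqref{Eq summing}, $\mathcal S$ does not meet the
open convex set $\mathcal O$ of selfadjoint operators with spectrum in
$(-\infty,1)$. As $0\in\mathcal O$, the Hahn--Banach theorem provides a real
linear functional $f$ on the selfadjoint operators with $f<1$ on $\mathcal O$
and $f\geq1$ on $\mathcal S$. The first condition forces $f$ to be positive with
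$f(1)\leq1$. The second gives $\|Tx\|^2\leq f(xx^*)$ for $x\in X$. In the same
way there is a positive $g$ with $g(1)\leq1$ and $\|Tx\|^2\leq g(x^*x)$. Define
$$|x|^2=\inf\{f(x_1x_1^*)+g(x_2^*x_2):\ x=x_1+x_2,\ x_1,x_2\in X\}.$$
This seminorm is Hilbertian, being a quotient of a Hilbertian seminorm on
$X\oplus X$. Let $\cH$ be the associated Hilbert space and $u:X\rightarrow\cH$
the canonical map. Since $\|Tx\|\leq\|Tx_1\|+\|Tx_2\|$, we have
$\|Tx\|\leq\sqrt2\,|x|$. So $T=v\circ u$ with $\|v\|\leq\sqrt2$.

Finally, let $[x_{ij}]\in M_d(X)$ be a contraction and $t$ a unit vector. The
elements $r_j=\sum_it_ix_{ij}$ form a contractive row, so
$\sum_j|r_j|^2\leq f(\sum_jr_jr_j^*)\leq1$. Columns are treated likewise, using
$g$. By \eqref{Eq RcapC}, $\|u:X\rightarrow R_\cH\cap C_\cH\|_{cb}\leq1$, while
$\|v\|_{cb}\leq2\sqrt2$ by \eqref{Eq little}.
\end{proof}

\section{Quantum XOR games}\label{Sec:QXOR}

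We follow the description of \cite{ReVi15} and \cite[Section 4]{JKPV}. A quantum
XOR game is given by a selfadjoint matrix $G\in M_n\otimes M_m$ of trace norm at
most one. Its entangled bias is
$$\beta^*(G)=\sup\,\tr\big((P\otimes Q)(G\otimes\rho)\big),$$
with the tensor factors suitably ordered. The supremum is over all $d$, all
states $\rho$ on $\C^d\otimes\C^d$ and all selfadjoint contractions
$P\in M_n\otimes M_d$ and $Q\in M_m\otimes M_d$. Its bias with one-way classical
communication is
$$\beta_{owc}(G)=\sup\sum_k\tr\big(G((E_{1,k}-E_{-1,k})\otimes B_k)\big).$$
Here $k$ runs over any finite set of messages, the $E_{\pm1,k}\in M_n$ are
positive matrices whose total sum is $1$, and the $B_k\in M_m$ are selfadjoint
contractions. A total sum at most $1$ is enough, since the remainder can be
assigned to one more message with $B_k=0$.

Define $T:M_n\rightarrow M_m^*$ by $\langle Tx,y\rangle=\tr(G(x\otimes y))$. The
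bias of the strategy $(P,Q,\rho)$ is $\tr(\rho\,M(P,Q))$ in the notation of
\eqref{Eq M}, so $\beta^*(G)\leq\|T\|_{cb}$. An explicit measurement now takes
the place of Lemma \ref{Lemma summing}.

\begin{lemma}\label{Lemma protocol}
If $\xi$ is an $M_n$-valued random variable with $\E\,\xi\xi^*\leq1$ or
$\E\,\xi^*\xi\leq1$, then $\E\|T\xi\|\leq2\beta_{owc}(G)$.
\end{lemma}

\begin{proof}
We claim that $\E\langle T(\Re\xi),B\rangle\leq\beta_{owc}(G)$ for every random
selfadjoint contraction $B\in M_m$. Since $\Re\xi=\Re\xi^*$, we may assume that
$\E\,\xi\xi^*\leq1$. Take the points $\omega$ of the probability space as
messages, and put
$$E_{\pm1,\omega}=\frac{p_\omega}4\,(1\pm\xi(\omega))(1\pm\xi(\omega))^*.$$
These matrices are positive, their total sum is
$\frac12(1+\E\,\xi\xi^*)\leq1$, and
$E_{1,\omega}-E_{-1,\omega}=p_\omega\Re\xi(\omega)$. This proves the claim.

Choose a random contraction $y\in M_m$ with $\langle T\xi,y\rangle=\|T\xi\|$. As
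$G$ is selfadjoint, taking real parts gives
$$\|T\xi\|=\langle T(\Re\xi),\Re y\rangle+\langle T(\Re(i\xi)),\Im y\rangle.$$
It remains to apply the claim to $\xi$ and to $i\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cormain}]
By \eqref{Eq halves} and Lemma \ref{Lemma protocol}, the variable
$\xi=\xi_1+\xi_2$ of \eqref{Eq key} satisfies $\E\|T\xi\|\leq4\beta_{owc}(G)$.
Hence $\beta^*(G)\leq\|T\|_{cb}\leq4\sqrt2\,\beta_{owc}(G)$.
\end{proof}

\end{document}
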